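# The Wigner surmise from the adjacency spectra of graphite pieces with random edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsutani and Sato [arXiv:1705.05089] explained the conductivity of activated carbon fibers by the ansatz that the HOMO–LUMO gap of a graphite piece obeys the Wigner surmise. In this article we replace the ansatz by a theorem for an explicit ensemble: armchair triangles of $N$ atoms whose edges carry about $m$ randomly placed extra hexagons. For $1\ll m\le N^{1/2-\varepsilon}$, the activation gap of a charged piece converges in law exactly to the Wigner surmise. Its scale is $\frac{6\sqrt6\,\pi}{2\pi+3\sqrt3}\frac{\sqrt m}{N}$ times the hopping integral. The gap of a neutral piece is a constant of order $N^{-1/2}$ minus the same random variable, so the ansatz fails there. For $1\ll m\le N^{1/3-\varepsilon}$ we also prove that the low-lying levels have GOE spacing statistics.

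## I. Introduction

In the reports [1,2], the temperature dependence of the conductivity of activated carbon fibers (ACFs) was attributed to activated hopping between small graphite pieces, with gaps distributed by the Wigner surmise

$$p_{\rm WS}(E)\,dE=\frac{2E}{\alpha^2}\,e^{-E^2/\alpha^2}\,dE. \tag{1}$$

Matsutani and Sato [1] proposed that (1) originates in the spectrum of the adjacency matrix of a piece. They supported this with spacing histograms of nine graphs, and left the study of the HOMO–LUMO gap itself as a problem.

For graphene flakes with rough edges or weak disorder, statistics of the Gaussian orthogonal ensemble (GOE) have been observed numerically [3–5]. Proofs are available for other systems: random regular graphs [6,7], and weak random potentials on long strips [8,9] or on tori of dimension at least three [10]. These proofs do not cover a graphite piece, whose matrix entries are 0 or 1 and whose only randomness is its outline. Nor do they determine the gap at the Fermi level.

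In this article we determine both the gap and the low-lying spacing statistics for an ensemble of randomly shaped pieces. To our knowledge this is the first derivation of (1), or of GOE statistics, from adjacency matrices of honeycomb flakes.

We start from the known levels of the armchair triangle [11,12]. The idea that disorder acts on degenerate levels as a random matrix is old; see, e.g., [13]. Here, however, each defect is a strong scatterer, and the matrix that emerges is of the symmetry class CI [14], with non-standard diagonal blocks.

## II. Results of the earlier reports

In [1,2] the conductivity is a sum over parallel paths, each limited by one activation step:

$$\sigma_{\rm total}(T)=\sigma_0(T)\,\mathbb E\,e^{-E_{\rm G}/k_{\rm B}T}. \tag{2}$$

Here $E_{\rm G}$ is the gap of a piece, and $\sigma_0$ varies slowly with $T$. If $E_{\rm G}$ has the law (1), the expectation equals $\Phi(\alpha/k_{\rm B}T)$, where

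$$\Phi(x)=\int_0^\infty 2w\,e^{-w^2-xw}dw=1-\frac{\sqrt\pi}{2}\,x\,e^{x^2/4}\operatorname{erfc}(x/2).$$

(The closed form printed in [1] differs from this integral in two numerical factors.) With $\alpha$ fitted, (2) reproduces the measurements of Kuriyama. The relation $\alpha/k_{\rm B}\approx2.8\times10^5/N$ K was obtained in [1] from the mean spacing over the whole band.

We keep (2) as the transport model and derive the law of $E_{\rm G}$.

## III. Electronic structure of graphite pieces

In the tight-binding approximation (TBA), the Hamiltonian of a piece is $\varepsilon_0$ minus $\gamma_0=3.16$ eV times its adjacency matrix.

Identify the plane with $\mathbb C$. Put $\omega=e^{2\pi i/3}$, $\Lambda=\mathbb Z[\omega]$ and $k\cdot x=\operatorname{Re}(\bar kx)$. Give $a+b\omega\in\Lambda$ the colour $a+b \bmod 3$. Points of colours 1 and 2 are atoms, and an atom $x$ of colour 1 is bonded to $x+1$, $x+\omega$ and $x+\omega^2$. Points of colour 0 are centres of hexagons.

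For a multiple $h$ of 3, let $\mathcal G_0$ consist of the atoms strictly inside the triangle with vertices $0,h,he^{i\pi/3}$. It has armchair edges and $N=h(h-3)/3$ atoms. Let $A$ be its adjacency matrix. We recall its solution by images [12].

The reflections in the three sides preserve colours and generate $S_3\ltimes\Gamma$, where $\Gamma=i\sqrt3h\Lambda$. Functions on $\mathcal G_0$ correspond to odd functions on the honeycomb torus modulo $\Gamma$, which has $2h^2$ atoms. Hence, for any function $F$,

$$F(A)(x,y)=\sum_{g\in S_3}\operatorname{sgn}(g)\,F(A_{\rm tor})(x,gy). \tag{3}$$

The torus has $h^2$ momenta $k\in\frac{4\pi}{3h}\Lambda$, with eigenvalues $\pm|\chi(k)|$, where $\chi(k)=\sum_{j=0}^2e^{ik\cdot\omega^j}$. The eigenfunction $e_k$ for $+|\chi(k)|$ equals $e^{ik\cdot x}\chi/|\chi|$ on colour 1 and $e^{ik\cdot x}$ on colour 2. The zeros of $\chi$ are the Dirac points $\pm K$, with $K=4\pi i/(3\sqrt3)$, and

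$$|\chi(k)|\asymp\operatorname{dist}(k,\pm K),\qquad \chi(K+q)=\tfrac{3i}{2}q+O(|q|^2). \tag{4}$$

The substitution $x\to\omega^{-1}x$ multiplies $e^{iK\cdot x}$ by $\omega^{-c}$ on colour $c$. So the zero modes of the torus have no odd part, and $A$ is invertible. Since reflections exchange $K$ and $-K$, the low positive levels of $A$ have the orthonormal eigenfunctions

$$\psi_\nu(x)=\frac1{\sqrt2\,h}\sum_{g\in S_3}\operatorname{sgn}(g)\,e_{K+4\pi\nu/3h}(gx), \tag{5}$$

with $\nu\in\Lambda\setminus\{0\}$ taken modulo $\nu\to\omega\nu$. The eigenvalue is $2\pi|\nu|/h+O(|\nu|^2/h^2)$.

The states with $|\nu|^2=n$ form *shell $n$*. It has $r(n)/3$ levels, where $r(n)=\#\{\nu\in\Lambda:|\nu|^2=n\}$. The divisor bound gives $r(n)\le n^{o(1)}$. Shell 1 is a doublet.

## IV. The TBA and random graphs

The edges of $\mathcal G_0$ have $h-6$ *bays*. On the real side they are centred at

$$p=3j+\tfrac32+\tfrac{\sqrt3}2i,\qquad 1\le j\le h/3-2,$$

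and the others are obtained by rotating the triangle. A bay is flanked by an atom $a_p$ of colour 1 and an atom $b_p$ of colour 2. On the real side, $a_p=p+1$ and $b_p=p-1$. *Filling* the bay means adding the two atoms that complete the hexagon around $p$.

Fill each bay independently with probability $\rho=m/h$. Let $S$ be the set of filled bays, $\mathcal G_S$ the resulting graph and $A_S$ its adjacency matrix. The graph is a benzenoid, i.e., a simply connected union of hexagons. Its spectrum is symmetric about 0, and we write $\lambda_1\le\lambda_2\le\cdots$ for the upper half. Put

$$\tau=\frac{3\pi}{2\pi+3\sqrt3},\qquad \hat\alpha=2\sqrt6\,\tau\,\frac{\sqrt m}{N}\approx4.02\,\frac{\sqrt m}N .$$

Fix $0<\varepsilon<1/2$. All limits are taken as $h\to\infty$.

**Theorem 1.** *Let $m\to\infty$ with $m\le h^{1-\varepsilon}$. There is a deterministic $\Delta=(1+o(1))\,4\pi/\sqrt{3N}$ such that*

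$$\left(\frac{\lambda_2-\lambda_1}{\hat\alpha},\ \frac{\Delta-2\lambda_1}{\hat\alpha}\right)\longrightarrow(w,w)$$

*in law, where $w$ has density $2we^{-w^2}$ on $(0,\infty)$.*

For the higher levels we use ratios of the spacings $g_i=\lambda_{i+1}-\lambda_i$, which need no unfolding. For a bounded Lipschitz function $f$ on $\mathbb R^k$, set

$$f_i=f\Big(\log\frac{g_{i+1}}{g_i},\dots,\log\frac{g_{i+k}}{g_i}\Big),$$

with $f_i=0$ if one of these spacings vanishes. Let $\langle f\rangle_{\rm GOE}$ be the expectation of this quantity at a typical point of the process ${\rm Sine}_1$, the bulk limit of the GOE.

**Theorem 2.** *There is $\delta=\delta(\varepsilon)>0$ with the following property. If $m\le h^{2/3-\varepsilon}$ and $X\to\infty$ with $X\le m^\delta$, then for every $k$ and $f$,*

$$\frac1X\sum_{i\le X}f_i\longrightarrow\langle f\rangle_{\rm GOE}\quad\text{in probability.}$$

In particular, divide each spacing by the mean of the next $k$, and let $k\to\infty$ after $h\to\infty$. The histogram then tends to the GOE spacing law, of which (1) is the usual approximation. For the gap in Theorem 1, by contrast, (1) is the exact limit.

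## V. Conductivity of the ACFs

Let $E_{\rm G}$ be the least energy needed to lift one electron from the ground configuration to a higher level with a vacancy. Hopping transfers charge between pieces, so we consider charged as well as neutral pieces.

**Corollary.** *Assume the hypotheses of Theorem 1. For a piece with one, two or three excess electrons or holes,*

$$\sup_{T>0}\left|\frac{\sigma_{\rm total}(T)}{\sigma_0(T)}-\Phi\Big(\frac{\gamma_0\hat\alpha}{k_{\rm B}T}\Big)\right|\to0 .$$

*For a neutral piece the same holds with $\Phi(\gamma_0\hat\alpha/k_{\rm B}T)$ replaced by $e^{-\gamma_0\Delta/k_{\rm B}T}$.*

*Proof.* By Lemma 2 below, $2\lambda_1$ and $\lambda_3-\lambda_2$ are at least $c/h$ with probability tending to one, whereas $\hat\alpha=o(1/h)$. In a charged piece the doublet is partly filled, so $E_{\rm G}=\gamma_0(\lambda_2-\lambda_1)$ with probability tending to one. The limit law is continuous, so the distribution functions converge uniformly. Integration by parts then gives uniform convergence of the Laplace transforms.

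In a neutral piece $E_{\rm G}=2\gamma_0\lambda_1$, and $2\lambda_1/\Delta\to1$ in probability. Since $\sup_{x>0}|e^{-x(1+\eta)}-e^{-x}|\to0$ as $\eta\to0$, the second claim follows. ∎

Thus the formula of [1] holds for charged pieces, with

$$\alpha/k_{\rm B}=\gamma_0\hat\alpha/k_{\rm B}\approx1.5\times10^5\,\sqrt m/N\ \ {\rm K}.$$

This gives the $1/N$ dependence of [1] together with a dependence on roughness. Neutral pieces instead follow an Arrhenius law with the much larger gap $\gamma_0\Delta\approx7.26\,\gamma_0/\sqrt N$.

## VI. Analytical study

We now prove Theorems 1 and 2. Put

$$I_n=\tfrac{2\pi}h\big[\sqrt{n-\tfrac12},\sqrt{n+\tfrac12}\,\big]\quad(n\ge1),\qquad I_0=\tfrac{2\pi}h\big[0,\sqrt{\tfrac12}\,\big].$$

Constants $c,C$ depend only on $\varepsilon$. We write $P\lesssim P'$ for $P\le C((n+1)\log h)^CP'$. We assume $n\le h^\delta$, with $\delta$ so small that these factors are negligible against the powers of $h$ gained below. Shell 0 is empty.

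### A. The Green function

For $z\in I_n$, let $R(z)$ be $(z-A)^{-1}$ with shell $n$ omitted. Let ${\rm dist}(p)$ be the distance from $p$ to the nearest corner.

**Lemma 1.** *For $z\in I_n$, atoms $x,y$ and bays $p$:*

(a) $|R(z;x,y)+A^{-1}(x,y)|\lesssim1/h$ *and* $|\partial_zR(z;x,y)|\lesssim1$.

(b) $|A^{-1}(x,y)|\le C$ *and* $|A^{-1}(x,y)|\lesssim1/(1+|x-y|)$.

(c) $|A^{-1}(a_p,b_p)-(1-1/\tau)|\lesssim1/{\rm dist}(p)$.

*Proof.* (a) We use (3), dropping the zero modes. By (4), a torus eigenvalue $E\neq0$ outside shell $n$ satisfies $|z-E|\ge c|E|/(n+1)$, and $\sum_{E\ne0}E^{-2}\le Ch^2\log h$. The normalized eigenfunctions are $O(1/h)$. Both bounds now follow from

$$\frac1{z-E}+\frac1E=\frac{z}{E(z-E)},\qquad \partial_z\frac1{z-E}=-\frac1{(z-E)^2}.$$

The omitted shell contributes $\lesssim h^{-2}\cdot h$ to $A^{-1}$.

(b) The torus kernel vanishes between atoms of equal colour. From $x$ of colour 1 to $y$ of colour 2 it equals $G_h(y-x)$, where

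$$G_h(v)=h^{-2}\sum_{k\ne\pm K}\frac{e^{ik\cdot v}}{\chi(k)}.$$

By (4), $|G_h|\le C$.

Let $e$ be a shortest nonzero momentum. Under $k\to k+e$, the periodic function $e^{ik\cdot1}/\chi(k)$, set to 0 at $\pm K$, changes by at most $Ch^{-1}(\operatorname{dist}(k,\pm K)+h^{-1})^{-2}$. Summation by parts gives

$$|e^{ie\cdot(v-1)}-1|\,|G_h(v)|\le Ch^{-1}\log h .$$

For a suitable $e$, the first factor is at least $c\operatorname{dist}(v-1,\Gamma)/h$. No image of $y$ is closer to $x$ than $y$ is, so (3) proves (b).

(c) The same difference bound shows that $G_h(v)=G(v)+O(h^{-1}\log h)$ for bounded $v$, where $G$ is the corresponding integral. Take $p$ on the real side. All images of $b_p$ other than $b_p$ and $\bar b_p$ are at distance at least $c\,{\rm dist}(p)$ from $a_p$. Hence, up to the stated error,

$$A^{-1}(a_p,b_p)=G(-2)-G(-2-i\sqrt3).$$

These are values of the dimer coupling function [15]. By symmetry $G(\omega^j)=1/3$. Further,

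$$G(-2)=\iint\frac{e^{i\theta}e^{i\theta'}}{1+e^{i\theta}+e^{i\theta'}}\frac{d\theta\,d\theta'}{4\pi^2}=\int_{2\pi/3}^{4\pi/3}e^{i\theta}\frac{d\theta}{2\pi}=-\frac{\sqrt3}{2\pi}.$$

The lattice equation at $\omega^2-1$ reads $G(\omega^2)+G(-2)+G(-2-i\sqrt3)=0$. So the difference equals $1/3-\sqrt3/\pi=1-1/\tau$. ∎

### B. Reduction to one shell

Let $D$ be the matrix of $A$ in an orthonormal basis of shell $n$. Let $\Psi$ list the values of this basis at the atoms $a_p,b_p$ for $p\in S$, and let $\Psi_p$ be the two rows belonging to $p$. Its entries are $O(1/h)$.

Each added atom is bonded to exactly one of $a_p,b_p$, and we label it by that atom. The added atoms then have adjacency matrix $\sigma=\bigoplus_p\sigma_x$, where $\sigma_x$ is the Pauli matrix. Define

$$B(z)=z-\sigma-R(z)|_S,\qquad M(z)=\Psi^*B(z)^{-1}\Psi .$$

Eliminate first the states of $\mathcal G_0$ outside the shell, and then the added atoms. If $B(z)$ is invertible, these two Schur complements give

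$$\dim\ker(z-A_S)=\dim\ker(z-D-M(z)). \tag{6}$$

Put $\ell=h^{\varepsilon/2}$. Let $\mathcal E$ be the event that no disc of radius $\ell$ contains more than $L$ filled bays. Since $\rho\ell\le1/\ell$, we can fix $L=L(\varepsilon)$ so that

$$\mathbb P(\mathcal E^c)\le h(C\rho\ell)^L\le h^{-10}.$$

On $\mathcal E$ we have $|S|\le Ch/\ell$.

**Lemma 2.** *On $\mathcal E$, for $z\in I_n$, the absolute row sums of $B(z)$ and $B(z)^{-1}$ are at most $C$, and*

$$\|M(z)\|\lesssim\frac1{h\ell},\qquad\|M'(z)\|\lesssim\frac1{\ell^2}.$$

*The matrix $A_S$ has no eigenvalue in $I_0$. For $n\ge1$ it has exactly $r(n)/3$ eigenvalues in $I_n$. The $i$-th is the unique $z\in I_n$ equal to the $i$-th eigenvalue of $D+M(z)$.*

*Proof.* Link two filled bays if their distance is at most $\ell/L$. On $\mathcal E$, each resulting cluster has at most $L$ members. Let $B^0$ be block diagonal, with block $-\sigma+A^{-1}|_{\mathcal C}$ for each cluster $\mathcal C$.

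There are at most $Ct/\ell$ filled bays within distance $t\ge\ell$ of any point. By Lemma 1(a,b), the row sums of $B(z)-B^0$ are therefore $\lesssim1/\ell$.

The Schur formula gives

$$\big|\det(-\sigma+A^{-1}|_{\mathcal C})\big|=|\det A_{\mathcal C}|/|\det A|.$$

For a benzenoid, the absolute determinant of the adjacency matrix is the square of the number of perfect matchings [16]. Every perfect matching of $\mathcal G_0$ extends to $\mathcal G_{\mathcal C}$ by pairing the added atoms. So the ratio is at least 1.

The blocks have bounded size and bounded entries, so their inverses are bounded. A Neumann series now bounds $B(z)^{-1}$.

It follows that $B^{-1}\Psi$ has entries $O(1/h)$, and so $\|M\|\lesssim|S|/h^2$. Since $M'=-\Psi^*B^{-1}B'B^{-1}\Psi$, Lemma 1(a) gives $\|M'\|\lesssim|S|^2/h^2$.

The eigenvalues of $D$ are at distance at least $c/(h\sqrt n)$ from the ends of $I_n$. Hence $z$ minus the $i$-th eigenvalue of $D+M(z)$ is strictly increasing and changes sign on $I_n$. Now apply (6). ∎

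By Lemma 1, the diagonal block of $B$ at $p$ is $-\sigma_x/\tau$ up to an error $\lesssim1/{\rm dist}(p)$. The single-scattering approximation to $M$ is therefore

$$M_1=-\tau\sum_{p\in S}\Psi_p^*\sigma_x\Psi_p .$$

### C. Boundary values

Rotations in $S_3\ltimes\Gamma$ unfold the three sides onto the segment $[0,3h]$. The bays then have angular positions

$$\varphi_p=\frac{2\pi\operatorname{Re}p}{3h}=\frac{2\pi(j+1/2)}{h},\qquad j\in\mathbb Z/h\mathbb Z,$$

with six values of $j$ omitted at the corners. Put

$$t_j(\nu)=2\operatorname{Re}(\omega^j\nu)\in\mathbb Z,\qquad \beta_\nu(\varphi)=\sum_{j=0}^2\omega^je^{it_j(\nu)\varphi}.$$

In (5), $e^{iK\cdot x}$ equals $\omega$ on the row containing $a_p,b_p$, and $\bar\omega$ on its mirror image. Using (4) and $t_j(\bar\nu)=t_{-j}(\nu)$, we obtain, with errors $\lesssim h^{-2}$,

$$\psi_\nu(b_p)=\frac{i\sqrt3}{\sqrt2h}\,\beta_\nu(\varphi_p),\qquad \psi_\nu(a_p)=\frac{i\sqrt3}{\sqrt2h}\,\frac{i\nu}{|\nu|}\,\beta_{\bar\nu}(\varphi_p). \tag{7}$$

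We need two cases.

*Shell 1.* Take $\eta^\pm=-i\psi_{\pm1}$ and $\zeta(\varphi)=(e^{2i\varphi}-e^{-i\varphi})/\sqrt3$.

*Shells where $n$ is neither a square nor three times a square.* The twelve symmetries of $\Lambda$ act freely on $\{|\nu|^2=n\}$. Choose a set $\mathcal N$ of $d=r(n)/6$ representatives modulo $\nu\to\omega\nu$ and $\nu\to\bar\nu$, closed under $\nu\to-\nu$. For $\nu\in\mathcal N$, choose $v$ with $v^2=\nu/|\nu|$ and put

$$\eta_\nu^\pm=\frac{\bar v\psi_{\pm\nu}+v\psi_{\pm\bar\nu}}{i\sqrt2},\qquad \zeta_\nu(\varphi)=\sum_{j=0}^2c_{\nu j}e^{it_j(\nu)\varphi},\qquad c_{\nu j}=\sqrt{\tfrac23}\operatorname{Re}(v\omega^{-j}).$$

The $\eta_\nu^\pm$ form an orthonormal basis of the shell. Since $v$ becomes $\pm iv$ under $\nu\to-\nu$,

$$\sum_jc_{\nu j}^2=1,\qquad\sum_jc_{\nu j}c_{-\nu,j}=0,\qquad\sum_j(c_{\nu j}c_{-\nu,j})^2=\tfrac16. \tag{8}$$

Write $\zeta$ for the column vector $(\zeta_\nu)$, and put $\kappa=3/(\sqrt2h)$. In both cases, (7) shows that the leading values at $(a_p,b_p)$ are $\kappa(i\zeta,\zeta)$ for $\eta^+$ and $\kappa(-i\bar\zeta,\bar\zeta)$ for $\eta^-$. Thus, with error $\lesssim h^{-3}$,

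$$-\tau\Psi_p^*\sigma_x\Psi_p=\frac{9\tau}{h^2}\begin{pmatrix}0&i\,\overline{\zeta\zeta^{\mathsf T}}\\-i\,\zeta\zeta^{\mathsf T}&0\end{pmatrix}(\varphi_p). \tag{9}$$

### D. Proof of Theorem 1

Take $n=1$. Multiple scattering may shift the doublet by much more than $\hat\alpha$. We show that it does not affect the splitting.

*The mean.* Rotation by $2\pi/3$ about the centre of the triangle preserves $\mathcal G_0$, the law of $S$ and the event $\mathcal E$. It shifts $\varphi$ by $2\pi/3$, and $\zeta(\varphi+2\pi/3)=\omega^2\zeta(\varphi)$. It therefore acts on the real two-dimensional shell as a rotation of order three.

A real symmetric matrix commuting with such a rotation is scalar. Hence $D=E_1$ and $\mathbb E[M(z)1_{\mathcal E}]=\mu(z)$ are scalars. By Lemma 2 and continuity, there is a deterministic $z_0\in I_1$ with $z_0=E_1+\mu(z_0)$, and $z_0=(1+o(1))2\pi/h$. Set $\Delta=2z_0$.

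*The fluctuation.* Let $F=M(z_0)1_{\mathcal E}-M_1$. Let $\partial_pF$ be the change of $F$ when bay $p$ is filled and the set $S'$ of the other filled bays is held fixed. The Efron–Stein inequality gives, in Hilbert–Schmidt norm,

$$\mathbb E\|F-\mathbb EF\|^2\le\rho\sum_p\mathbb E\|\partial_pF\|^2 .$$

If $S'\cup\{p\}$ satisfies $\mathcal E$, then so does $S'$, and block inversion gives

$$\partial_pM=\tilde\Psi_p^*\big(B_{pp}-B_{pS'}B_{S'}^{-1}B_{S'p}\big)^{-1}\tilde\Psi_p,\qquad\tilde\Psi_p=\Psi_p-B_{pS'}B_{S'}^{-1}\Psi_{S'} .$$

The middle factor is the $pp$ block of $B^{-1}$. Lemma 2 therefore gives $\|\partial_pF\|\le Ch^{-2}$.

Suppose in addition that $p$ is farther than $\ell$ from $S'$ and from the corners. Then the row sums of $B_{pS'}$ and the entries of $B_{pp}+\sigma_x/\tau$ are $\lesssim1/\ell$. Hence $\|\partial_pF\|\lesssim h^{-2}/\ell$.

The exceptions are rare:

- Only $O(\ell)$ bays are within $\ell$ of a corner.
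- The probability that $S'$ has a point within $\ell$ of $p$ is $O(\rho\ell)=O(1/\ell)$.
- The probability that $S'\cup\{p\}$ violates $\mathcal E$ is at most $h^{-10}/\rho\le h^{-9}$, and then $\|\partial_pF\|\lesssim1/h$.

Summing over $p$,

$$\mathbb E\|F-\mathbb EF\|^2\lesssim m\,h^{-4}/\ell .$$

Let $\xi_p$ be the indicator of $p\in S$. With (9) we conclude that

$$M(z_0)1_{\mathcal E}-\mu(z_0)=\frac{9\tau}{h^2}\begin{pmatrix}0&i\bar Z_1\\-iZ_1&0\end{pmatrix}+o\Big(\frac{\sqrt m}{h^2}\Big),\qquad Z_1=\sum_p(\xi_p-\rho)\,\zeta(\varphi_p)^2, \tag{10}$$

where the error is measured in $L^2$.

*The limit.* We have $\zeta^2=(e^{4i\varphi}-2e^{i\varphi}+e^{-2i\varphi})/3$. So $|\zeta|^4$ has average $2/3$ and $\zeta^4$ has average 0. By Lyapunov's theorem, $Z_1/\sqrt{2m/3}$ tends to an isotropic complex Gaussian with mean square 1. Its modulus has density $2we^{-w^2}$.

By Lemma 2, on $\mathcal E$ the numbers $\lambda_1-z_0$ and $\lambda_2-z_0$ equal the eigenvalues of (10) up to factors $1+o(1)$. Finally,

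$$2\cdot\frac{9\tau}{h^2}\sqrt{2m/3}=(1+o(1))\,\hat\alpha .$$

Hence $(\lambda_1-z_0,\lambda_2-z_0)/\hat\alpha\to(-w/2,w/2)$ in law, which is Theorem 1. ∎

### E. Typical shells

Call $n$ *generic* if it is neither a square nor three times a square, and if the following holds: whenever $|\nu_1|^2=\dots=|\nu_4|^2=n$ and $\operatorname{Re}(\nu_1+\dots+\nu_4)=0$, the four real parts cancel in two pairs. Relations of this kind among Gaussian integers were studied in [17].

**Lemma 3.** *Fix $r_0$. As $Y\to\infty$, all but $o(Y)$ of the points $\nu\in\Lambda$ with $|\nu|^2\le Y$ have a generic norm $n$ with $r(n)\ge r_0$.*

*Proof.* The norms have density zero among the integers (Landau–Bernays), which disposes of $r(n)<r_0$. Fix $\theta>0$ and put $y=Y^\theta$.

First consider the $\nu$ whose norm has no prime factor above $y$. Factor them into Eisenstein primes $\varpi$. A power $\varpi^s$ divides at most $CY/|\varpi|^{2s}$ nonzero points of the disc. So these $\nu$ satisfy

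$$\sum\log|\nu|^2\le CY\sum_{|\varpi|\le y}\frac{\log|\varpi|^2}{|\varpi|^2-1}\le C\theta\,Y\log Y,$$

and there are at most $C\theta Y+o(Y)$ of them.

Norms divisible by the square of a prime above $y$ account for at most $Y^{1+o(1)}/y$ points.

Every other norm is $n=Pn'$, with a prime $P=\varpi\bar\varpi>y$ not dividing $n'$. It is neither a square nor three times a square. Up to conjugation, which preserves real parts, each $\nu_i$ equals $\varpi\nu_i'$ with $|\nu_i'|^2=n'$.

If $\sum\nu_i'=0$, these four points of a circle form two antipodal pairs, and the relation is of the permitted kind. Otherwise $\operatorname{Re}(\varpi\sum\nu_i')=0$ determines the line $\mathbb R\varpi$. It thus determines $P$, because $\varpi$ is a primitive lattice vector.

Each $n'\le Y/y$ therefore gives at most $r(n')^4$ non-generic norms. Together they account for at most $Y^{1+o(1)}/y$ points. Let $\theta\to0$. ∎

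### F. The random matrix of a generic shell

Let $\mathcal S$ be the real Hilbert space of complex symmetric $d\times d$ matrices, with $\langle J,J'\rangle=\operatorname{Re}\operatorname{Tr}J^*J'$. Let $\Pi$ be the projection onto the $2\times2$ diagonal blocks indexed by the pairs $\{\nu,-\nu\}$. Add independent dummy variables $\xi_p$ at the six omitted positions, and put

$$Z=(m(1-\rho))^{-1/2}\sum_p\xi_p\,\zeta(\varphi_p)\zeta(\varphi_p)^{\mathsf T}.$$

**Lemma 4.** *For generic $n$, $Z$ has mean zero and covariance $1-Q$, where $0\le Q\le\Pi/2$.*

*Proof.* All frequencies are $O(\sqrt n)$, so averages over the $h$ positions equal averages $\oint$ over the circle. The $3d$ integers $t_j(\nu)$, $\nu\in\mathcal N$, are distinct and nonzero.

Let $\mathbf c_\nu$ and $\tilde{\mathbf c}_\nu$ be the real vectors of Fourier coefficients of $\zeta_\nu$ and $\bar\zeta_\nu$. Only $\mathbf c_\nu$ and $\tilde{\mathbf c}_{-\nu}$ share their support. By (8), the $2d$ vectors are orthonormal. In particular $\oint\zeta_\nu\zeta_{\nu'}=\mathbf c_\nu\cdot\tilde{\mathbf c}_{\nu'}=0$, so $\mathbb EZ=0$.

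For $J\in\mathcal S$, the variance of $\langle J,Z\rangle$ is $\oint\langle J,\zeta\zeta^{\mathsf T}\rangle^2$. Expand

$$\langle J,\zeta\zeta^{\mathsf T}\rangle=\sum_{t,t'}\Theta_{tt'}e^{i(t+t')\varphi},\qquad\Theta=\frac12\sum_{\nu,\nu'}\big(\bar J_{\nu\nu'}\mathbf c_\nu\mathbf c_{\nu'}^{\mathsf T}+J_{\nu\nu'}\tilde{\mathbf c}_\nu\tilde{\mathbf c}_{\nu'}^{\mathsf T}\big).$$

The matrix $\Theta$ is symmetric, and $2\|\Theta\|^2=\|J\|^2$. By genericity, each nonzero frequency $t+t'$ comes from a single unordered pair. The variance is therefore

$$\|J\|^2-\sum_t|\Theta_{tt}|^2-2\sum_t|\Theta_{t,-t}|^2 .$$

The entries $\Theta_{tt}$ depend only on the diagonal of $J$, so the first sum is at most $\frac12\sum_\nu|J_{\nu\nu}|^2$.

For $t=t_j(\nu)$ we have $\Theta_{t,-t}=c_{\nu j}c_{-\nu,j}\operatorname{Re}J_{\nu,-\nu}$. By (8), the last term is at most $\frac13\sum_\nu|J_{\nu,-\nu}|^2$. The two corrections total at most $\frac12\|\Pi J\|^2$. ∎

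Let $\mathbb P_Q$ be the centred Gaussian measure on $\mathcal S$ with covariance $1-Q$. Then $\mathbb P_0$ is the ensemble of class CI. Let $s_1\le\dots\le s_d$ denote the singular values.

**Lemma 5.** *As $d\to\infty$, uniformly in $0\le Q\le\Pi/2$, the following hold in $\mathbb P_Q$-probability. The average of $f_i$ along $s_1,\dots,s_d$ tends to $\langle f\rangle_{\rm GOE}$. The fraction of spacings $s_{i+1}-s_i$ below $1/d$ tends to 0.*

*Proof. Step 1: the mean for $Q=0$.* The joint density is [18]

$$\text{const}\cdot\prod_is_ie^{-s_i^2/2}\prod_{i<j}(s_j^2-s_i^2). \tag{11}$$

So the $s_i^2$ form a Laguerre ensemble with $\beta=1$. By [19, Theorem 2], its points near $xd$, rescaled to unit density, converge to ${\rm Sine}_1$ for each $0<x<4$.

Let $u_i\in[0,d]$ be the points unfolded by the Marchenko–Pastur distribution function. Let $\phi\ge0$ be continuous and compactly supported, with integral 1. For $f\ge0$,

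$$\frac1d\sum_if_i\ge\int_0^1\sum_i\phi(u_i-\theta d)\,f_i\,d\theta .$$

Smooth changes of variable do not affect limiting spacing ratios. By Fatou's lemma, the lower limit of the expectation is thus at least $\langle f\rangle_{\rm GOE}$. Applying this to $f-\inf f$ and to $\sup f-f$ proves convergence of the mean.

Bulk spacings of the $s_i$ have order $d^{-1/2}$. The same argument, applied to the indicator of $s_{i+1}-s_i\ge1/d$, therefore proves the second assertion for $Q=0$.

*Step 2: concentration for $Q=0$.* Minus the logarithm of (11) is convex on $0<s_1<\dots<s_d$. Its Hessian, evaluated on a vector $\dot s$, is at least

$$\mathcal H=\sum_i\Big(\frac{\dot s_{i+1}-\dot s_i}{s_{i+1}-s_i}\Big)^2 .$$

By the Cauchy–Schwarz inequality, the derivative of $d^{-1}\sum f_i$ along $\dot s$ is at most $C_f\sqrt{\mathcal H/d}$. The Brascamp–Lieb inequality [20] then bounds the variance by $C_f^2/d$.

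*Step 3: general $Q$.* We use the second-moment method. Singular values are invariant under $Z\to UZU^{\mathsf T}$ for unitary $U$. So we may replace $\mathbb P_Q$ by its average over Haar-distributed $U$. Let $\mathcal D$ be the density of this average with respect to $\mathbb P_0$, and let $Q_U$, $\Pi_U$ be the rotated operators.

The eigenvalues of $QQ_U$ lie in $[0,1/4]$, so Gaussian integration gives

$$\int\mathcal D^2\,d\mathbb P_0=\mathbb E_U\det(1-QQ_U)^{-1/2}\le\mathbb E_U\,e^{\operatorname{Tr}QQ_U}.$$

Each diagonal block has real dimension six. Writing $U_{II'}$ for the $2\times2$ blocks of $U$, we get

$$\operatorname{Tr}QQ_U\le\tfrac14\operatorname{Tr}\Pi\Pi_U\le\tfrac32\sum_{I,I'}\|U_{II'}\|^4\le6V^4,\qquad V=\Big(\sum_{i,j}|U_{ij}|^4\Big)^{1/4}.$$

The function $V$ is 1-Lipschitz in Hilbert–Schmidt norm, with $\mathbb EV^4\le2$ and $V^4\le d$. Concentration on the unitary group [21, Theorem 5.17] gives $\mathbb P(V>t)\le e^{-cdt^2}$ for $t\ge4$. Since $t^4\le\sqrt d\,t^2$ on the range of $V$, we obtain $\mathbb E\,e^{6V^4}\le C$.

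Hence $\mathbb P_Q(\mathcal A)\le C\,\mathbb P_0(\mathcal A)^{1/2}$ for every event $\mathcal A$ that concerns only singular values. Both assertions therefore carry over from $Q=0$. ∎

### G. Proof of Theorem 2

By Lemma 2, on $\mathcal E$ the first $X$ levels fill successive shells with $n\le CX\le Cm^\delta$. Fix a generic shell in this range, so that $d\le m^{o(1)}$. All estimates below are uniform in $n$.

Let $B_1=-\sigma/\tau$. Then

$$M-M_1=\Psi^*B^{-1}(B_1-B)B_1^{-1}\Psi .$$

By Lemmas 1 and 2, on $\mathcal E$,

$$\sup_{z\in I_n}\|M(z)-M_1\|\lesssim\frac1{h^2}\Bigg(\sum_{p\ne p'\in S}\frac1{|p-p'|}+\sum_{p\in S}\frac1{{\rm dist}(p)}+\frac{|S|^2}h\Bigg).$$

The right side has expectation $\lesssim m^2/h^3$. So does the accumulated error in (9). Relative to $\sqrt m/h^2$, this is $\lesssim m^{3/2}/h\le h^{-3\varepsilon/2}$.

Moreover $\|D-2\pi\sqrt n/h\|\le Cn/h^2$, and the dummy variables all vanish with probability at least $1-6\rho$. Take $\delta$ small. By Markov's inequality, Weyl's inequality and Lemma 2, with probability $1-o(1)$ the levels in $I_n$ are

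$$\frac{2\pi\sqrt n}h+\frac{9\tau\sqrt{m(1-\rho)}}{h^2}\Big(\pm s_i(Z)+O(m^{-c})\Big),\qquad1\le i\le d. \tag{12}$$

We next use Yurinskii's coupling [22, Ch. 10, Theorem 10]. Consider a sum of independent centred vectors in $\mathbb R^{d'}$ whose third absolute moments total $b$. It can be coupled to a Gaussian vector of the same covariance so that the distance exceeds $3t$ with probability at most $Cx(1+|\log x|/d')$, where $x=bd'/t^3$.

For $Z$ we have $d'=d(d+1)$ and $b\le Cd^3/\sqrt m$. Take $t=m^{-1/8}$, so that $x\to0$. By Lemma 4, (12) then also holds with $Z$ distributed by $\mathbb P_Q$.

The error $m^{-c}$ is $o(1/d)$. By the second assertion of Lemma 5, it changes the logarithmic ratios by $o(1)$, apart from a fraction of indices that vanishes as $d\to\infty$. The first assertion applies to the levels $+s_i$. It applies also to the levels $-s_i$, because ${\rm Sine}_1$ is invariant under reflection. Only $O(k)$ indices straddle the middle or the end of the shell.

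Consequently, for generic shells with $r(n)\ge r_0$, the average of $f_i$ over the shell tends to $\langle f\rangle_{\rm GOE}$ in $L^1$, uniformly, when $h\to\infty$ and then $r_0\to\infty$.

By Lemma 3, the remaining shells contain $o(X)$ of the first $X$ levels. So does the last, incomplete shell. Averaging over shells proves Theorem 2. ∎

## VII. Discussions

In this article we derived the Wigner surmise from the adjacency matrices of randomly shaped graphite pieces, with its scale in closed form. The origin is a doublet next to the Fermi level. Edge defects couple its two states by a sum of many independent complex amplitudes, and the modulus of this sum has the law (1).

The result also corrects the picture of [1]. In this ensemble, GOE spacings coexist with a neutral HOMO–LUMO gap that is sharply concentrated at order $N^{-1/2}$. The law of that gap therefore cannot be read off from a spacing histogram. The conductivity law of [1] belongs to the charged pieces.

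The theorems concern armchair triangles with dilute roughness in the TBA, and Theorem 2 covers only the low-lying levels. We have not treated arbitrary shapes, a fixed density of edge defects, or the Coulomb interaction. The network formula (2) remains a modelling assumption taken from [1,2].
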